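\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
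\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\fini}{\mathrm{fin}}
\newcommand{\bs}{\backslash}

\begin{document}

\title[Nearly holomorphic automorphic forms in all weights]{The adelic structure of nearly holomorphic automorphic forms in all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horinaga decomposed the non-cuspidal nearly holomorphic automorphic forms under the adele group for $\SL_2$, and for $\Sp_{2n}$ in the range of absolute convergence. We give the decomposition for every simply connected almost simple group of Hermitian type over a totally real field, with no condition on the weight or the level. In low weight the answer is cut out by one intertwining operator and one involution. It follows that cusp forms and leading terms of Klingen Eisenstein series span all nearly holomorphic forms. We also show that Horinaga's more precise version of this statement, his Conjecture A.2\,(1), fails for $\Sp_{14}$.
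\end{abstract}

\maketitle

\section{Introduction}

Nearly holomorphic modular forms appear in Shimura's work as special values of Eisenstein series, and he found their structure in the Hilbert modular case \cite{Sh85,Sh87}. Pitale, Saha and Schmidt \cite{PSS} described the $(\frakg,K_\infty)$-modules that they generate in degree two. For $\SL_2$ over a totally real field, Horinaga \cite[Theorem 3.8]{H1} determined the whole non-cuspidal space as a module over the adele group. For $\Sp_{2n}$ he classified the archimedean modules \cite{H3}, and he obtained the adelic structure when the Eisenstein series converge absolutely \cite{H2}. In this paper we determine the adelic structure in every weight, for symplectic, unitary, orthogonal and exceptional groups alike. Our main concern is the low weights, where not every holomorphic section is a constant term.

Let $F$ be a totally real field with adele ring $\bbA$ and set of real places $\bfa$. Let $G$ be a simply connected, absolutely almost simple $F$-group of $F$-rank $m\geq1$, with $G(F_v)$ of Hermitian type for all $v\in\bfa$. Write $\frakg=\frakk+\frakp_++\frakp_-$ for the complexified Lie algebra of $G(F_\infty)$. A vector is \emph{nearly holomorphic} if it is $\frakp_-$-finite, and \emph{holomorphic} if $\frakp_-$ kills it. Let $\calN(G)$ be the space of nearly holomorphic automorphic forms, and $\calE\calN(G)$ the part orthogonal to cusp forms. These are $G(\bbA_\fini)\times(\frakg,K_\infty)$-modules. We write $L(\tau)$ for the irreducible $(\frakg,K_\infty)$-module whose holomorphic vectors form the $K_\infty$-type $\tau$.

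Let $P_i=M_iU_i$ $(1\le i\le m)$ be the standard maximal parabolic subgroups and put $Q_i=P_1\cap\dots\cap P_i$. In \S\ref{groups} we attach to them normal subgroups $S_i\subset M_i$, numbers $\rho_i\in\frac12\bbZ$ and a positive integer $\alpha$. Consider the automorphic forms on $M_i(\bbA)$ that are invariant under $S_i(\bbA)$ and under the split component $A_i^\infty$, and cuspidal on the Levi subgroup of $Q_i$. Let $\sigma=\sigma_\fini\otimes\bigotimes_{v\in\bfa}\sigma_v$ be an isotypic component of this space \emph{for the archimedean action}. Let $I(s,\sigma)$ be the normalized induction of $\sigma\otimes\delta^s$, where $\delta^{2\rho_i}$ is the modulus character of $P_i(\bbA)$, and let $I_\fini(s,\sigma)$ be its finite part.

For real $s_0$, we call $(i,\sigma,s_0)$ a \emph{datum} if $I(s_0,\sigma)$ has a non-zero nearly holomorphic vector. Then $s_0\in\frac12\bbZ$, and the holomorphic vectors have a single $K_\infty$-type $\tau$, the \emph{weight} of the datum (Lemma \ref{local}). For $G=\Sp_{2n}$ we have $S_i=\SL_i$, $\rho_i=n-(i-1)/2$ and $\alpha=1$. A datum then describes the lift of the cusp forms of degree $n-i$ and weight $\lambda$ to the weight $\tau=(\lambda,k,\dots,k)$, where $k=s_0+\rho_i$.

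For $t\geq0$, let $\calN(i,\sigma,t)$ consist of the forms in $\calN(G)$ that are concentrated on $Q_i$ and whose constant term along $Q_i$ lies in $I(t,\sigma)+I(-t,\sigma)$. Let $\calN^-(i,\sigma,t)$ be the submodule where it lies in $I(-t,\sigma)$.

\begin{prop}\label{blocks}
We have $\calE\calN(G)=\bigoplus_{i,\sigma,t}\calN(i,\sigma,t)$.
\end{prop}

Clearly $\calN^-(i,\sigma,t)=0$ unless $(i,\sigma,-t)$ is a datum, and $\calN(i,\sigma,t)=\calN^-(i,\sigma,t)$ unless $(i,\sigma,t)$ is a datum. The two theorems below therefore describe every summand.

The weight $\tau$ of a datum has multiplicity one in the archimedean part of $I(s,\sigma)$. So the standard intertwining operator $M(s)$ induces
\[
M_\tau(s)\colon I_\fini(s,\sigma)\longrightarrow I_\fini(-s,\sigma).
\]
If $\ell=2t/\alpha$ is an integer with $0<\ell<i$, then $I(-t,\sigma)$ lies in a representation induced from $P_\ell\cap P_i$. The intertwining operator of $M_\ell$ at the parameter $0$ acts on the latter as an involution $\iota$ (see \S\ref{eis}). For all other $t>0$ we put $\iota=0$.

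\begin{thm}[non-positive parameter]\label{low}
Let $(i,\sigma,-t)$ be a datum of weight $\tau$, with $t\geq0$.
\begin{enumerate}
\item If $t=0$, then
\[
\calN(i,\sigma,0)\cong\{\Phi\in I_\fini(0,\sigma)\mid M_\tau(0)\Phi=\Phi\}\otimes L(\tau).
\]
\item If $t>0$, then $M_\tau(s)$ has at most a simple pole at $s=t$. The image $J$ of its residue is stable under $\iota$, and
\[
\calN^-(i,\sigma,t)\cong J^+\otimes L(\tau),\qquad J^+=(1+\iota)J.
\]
Thus $J^+=J$ if $\iota=0$, and $J^+$ is the fixed part of $J$ otherwise.
\end{enumerate}
\end{thm}

\begin{thm}[positive parameter]\label{high}
Let $(i,\sigma,t)$ be a datum of weight $\tau$, with $t>0$.
\begin{enumerate}
\item If $F\neq\bbQ$ or $t>1$, then
\[
\calN(i,\sigma,t)\cong\calN^-(i,\sigma,t)\oplus\bigl(I_\fini(t,\sigma)\otimes L(\tau)\bigr).
\]
\item If $F=\bbQ$ and $t=1$, there is an exact sequence
\[
0\longrightarrow\calN^-(i,\sigma,1)\longrightarrow\calN(i,\sigma,1)\longrightarrow I_\fini(1,\sigma)\otimes L(\tau)\longrightarrow0,
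\]
which splits only if $\calN^-(i,\sigma,1)=0$. The triple $(i,\sigma,-1)$ is a datum, and $T=(1+\iota)M_\tau(1)$ maps $I_\fini(1,\sigma)$ onto the space $J^+$ of that datum. The middle term is isomorphic to the submodule of $I(1,\sigma)\oplus I(-1,\sigma)$ generated by the graph of $T$ in the $K_\infty$-type $\tau$.
\item If $F=\bbQ$ and $t=\frac12$, then $\calN(i,\sigma,t)\cong\calN^-(i,\sigma,t)\oplus(R\otimes L(\tau))$. Here $R$ consists of the $\Phi\in I_\fini(\frac12,\sigma)$ whose standard section $\Phi_s$ has the following property: $M_\tau(s)\Phi_s$ is regular at $s=\frac12$, and $1+\iota$ kills its value.
\end{enumerate}
\end{thm}

For $G=\SL_2$ this is \cite[Theorem 3.8]{H1}. The main decomposition of \cite{H2} is the case $G=\Sp_{2n}$, $t>\rho_i$. In \S\ref{symp} we write the symplectic answer in terms of local representations. We do not decompose those local representations into irreducibles.

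Several ideas come from earlier work. Harris \cite{Ha} constructed holomorphic Eisenstein series on general Shimura varieties in the convergent range. For the full Siegel modular group, Weissauer \cite{W} went below that range and found the exceptional weights $t=\frac12,1$. The use of positivity of differential operators to control poles comes from his book. Kudla and Rallis \cite{KR} described the residues and central values of Siegel Eisenstein series, and their coherence condition is the model for $\iota$. Eisenstein series of singular weight on certain orthogonal groups are studied in \cite{MS}. Proposition \ref{blocks} and Lemma \ref{local}\,(1) extend results proved for $\Sp_{2n}$ in \cite{H2}.

Finally we turn to \cite[Conjecture A.2]{H1}. As explained in \cite[\S1]{H2}, it expresses the expectation that leading terms of Eisenstein series suffice to construct nearly holomorphic forms. This expectation is correct.

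\begin{cor}\label{span}
The center of $\calU(\frakg)$ acts semisimply on $\calN(G)$. The space $\calE\calN(G)$ is spanned by the values at points $t\in\frac12\bbZ_{\geq0}$ of Eisenstein series that are attached to entire sections of the $I(s,\sigma)$ and are regular at $t$.
\end{cor}

The conjecture as stated asks for more. It requires limits in which each Weyl term of the constant term converges separately.

\begin{thm}\label{counter}
Conjecture A.2\,(1) of \cite{H1} is false for $\Sp_{14}$ over $\bbQ$, in weight $4$ and level one.
\end{thm}

\section{The space of nearly holomorphic automorphic forms}

\subsection{Parabolic subgroups and exponents}\label{groups}
We recall the structure theory from \cite[\S\S1--3]{BB}, \cite[Chap.~III]{AMRT} and \cite{Mo}. The $F$-roots form a system of type $C_m$ or $BC_m$, with simple roots $e_1-e_2,\dots,e_{m-1}-e_m$ and $2e_m$ or $e_m$. The group $P_i$ omits the $i$-th simple root. Let $S_i$ be generated by the root groups of $e_j-e_l$ for $j,l\le i$. It is simply connected, and $S_i(F_\infty)$ has no compact factor. If $m\geq2$, the roots in the span of $e_2,\dots,e_m$ generate a normal subgroup $G'$ of $M_1$. It is the group of a maximal rational boundary component, and it satisfies our hypotheses on $G$.

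Fix $v\in\bfa$. Let $\gamma_1,\gamma_2,\dots$ be Harish-Chandra's strongly orthogonal roots in $\frakp_{+,v}$, starting from the highest root, and let $Z_j$ be their coroots. There are commuting real $\mathfrak{sl}_2$-triples $(H_j,N_j,N_j^-)$ with
\[
Z_j=-\sqrt{-1}\,(N_j-N_j^-),\qquad X_j=\tfrac12\bigl(H_j-\sqrt{-1}\,(N_j+N_j^-)\bigr)\in\frakp_{-,v}.
\]
The $H_j$ span a maximal split subalgebra. After conjugating $K_v$, which does not affect our statements, there is an integer $b$ such that the cocharacter $e_1^*+\dots+e_i^*$ has derivative $H_1+\dots+H_{ib}$ for each $i$. We complete $K_\infty$ to a maximal compact subgroup $K$ as in \cite[I.1.4]{MW}.

Let $\rho_c$ and $\rho_n$ be the half sums of the positive compact and non-compact roots. The number $\varrho_j=(\rho_c+\rho_n)(Z_j)$ is also the value at $H_j$ of the half sum of the positive real roots. The $\varrho_j$ are integers that decrease in equal steps $a\geq1$. Put
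\[
\rho_i=(\varrho_1+\dots+\varrho_{ib})/ib,\qquad\alpha=ab.
\]
If $m=1$, then $\alpha$ plays no role and we set $\alpha=1$. The numbers $b,\rho_i,\alpha$ are independent of $v$. If $m\geq2$ and $\alpha=1$, then $G=\Sp_{2m}$. We extend $\delta$ to a right $K$-invariant function on $G(\bbA)$. It satisfies $\log\delta(\exp H_j)=1$ for $j\le ib$.

A form $f$ concentrated on $Q=Q_i$ is determined by its constant term $f_Q$. We record its exponents, shifted by $\rho_Q$ as usual, by their values $x=(x_1,\dots,x_i)$ on $H_b,H_{2b},\dots,H_{ib}$. All exponents below are real. Put $\Sigma_l(x)=x_1+\dots+x_l$. By Langlands' criterion \cite[I.4.11]{MW}, $f$ is square-integrable if and only if $\Sigma_l(x)<0$ for all exponents $x$ and all $1\le l\le i$. Its derivatives are then square-integrable too. Elements of $I(s,\sigma)$ have the exponent
\[
\Lambda(s)=(A,A+\alpha,\dots,B),\qquad A=s-\tfrac\alpha2(i-1),\quad B=s+\tfrac\alpha2(i-1).
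\]
We put $I(s)=\bigoplus_\sigma I(s,\sigma)$. We write $\langle\,,\rangle$ both for the Petersson product and for the invariant pairing of $I(s)$ with $I(-\bar s)$.

\subsection{Induced representations at a real place}
Fix $i$ and $v$, and drop $v$ from the notation for Lie algebras. Let $H,N,Z$ be the sums of $H_j,N_j,Z_j$ over $j\le ib$. Let $z$ be the central element of $\frakk$ that acts on $\frakp_\pm$ by $\pm2$. Then $z'=z-Z$ commutes with the first $ib$ triples. Let $\frakg_{p,q}$ be the joint eigenspaces of $(H,z')$, and put
\[
c=\exp(\sqrt{-1}\,\mathrm{ad}N),\qquad\frakq=\frakk+\frakp_-,\qquad\frakl=\frakg_{0,0},\qquad\frakm_\pm=\frakg_{0,\pm2}.
\]
Since $c(H_j)=Z_j+2X_j$ for $j\le ib$, the element $c(H+z')$ is conjugate to $z$ under $\exp\frakp_-$. Hence $c$ maps $\bigoplus_{p+q\le0}\frakg_{p,q}$ onto $\frakq$. It induces an isomorphism
\[
\bar c\colon\frakg_{-1,1}+\frakl+\frakg_{1,-1}\longrightarrow\frakq/\frakp_-=\frakk,\qquad\bar c(H)=Z.
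\]
Here we used $p\pm q\in\{0,\pm2\}$, which holds because $-H+z'$ is conjugate to $H+z'$. For the same reason $\frakm_\pm$ commutes with the first $ib$ triples, so $\frakm_\pm\subset\frakp_\pm$. We have $\Lie(M_i)_\bbC=\frakm_-+\frakl+\frakm_+$ and
\begin{equation}\label{cayley}
c(Y)-Y\in\Lie(U_i)_\bbC\quad(Y\in\frakl),\qquad\frakg_{1,-1}\subset\frakq\cap\Lie(U_i)_\bbC.
\end{equation}

Put $\fraks=\frakl\cap(\frakp_++\frakp_-)$ and $\frakl_1=\fraks+[\fraks,\fraks]$. Then $[\fraks,\frakm_\pm]\subset\frakk\cap\frakm_\pm=0$, so $\frakl_1$ is an ideal of $\Lie(M_i)_\bbC$. It contains $H_1,\dots,H_{ib}$, and hence $\Lie(S_i)$. Write $\frakl=\frakl_1\oplus\frakl_2$ with an ideal $\frakl_2\subset\frakk$. The group $K_v\cap M_i(F_v)$ fixes $H$ and $z$. It therefore fixes the three components of $z$ under $\mathrm{ad}H$, namely $z'$ and multiples of $N$ and $\sum_{j\le ib}N_j^-$.

For a $K_v$-type $V_\nu$, let $\bar V_\nu$ be the lowest eigenspace of $Z$. It contains the lowest weight vector and is irreducible under $\bar c(\frakl)$. We identify it with $V_\nu/\bar c(\frakg_{1,-1})V_\nu$. Put $X=X_1$, a lowest weight vector of $\frakp_-$.

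\begin{lem}\label{local}
Let $s_0$ be real, and suppose that the $\frakp_-$-finite part $\calJ$ of $I_v(s_0,\sigma_v)$ is non-zero.
\begin{enumerate}
\item The holomorphic vectors form one irreducible $K_v$-module $V_\tau$. Its lowest weight $\tau^-$ has the value $k=s_0+\rho_i\in\bbZ$ on $Z_1,\dots,Z_{ib}$. The ideal $\frakl_1$ acts trivially on $\sigma_v$.
\item For $j\geq0$, the $K_v$-type of lowest weight $\tau^--j\gamma_1$ occurs exactly once in $I_v(s,\sigma_v)$. It has a standard section $\phi^{(j)}_s$ of lowest weight such that
\begin{equation}\label{lower}
X\phi^{(j)}_s=\tfrac12(s-s_0+2j)\,\phi_s^{(j+1)}.
\end{equation}
\item $V_\tau$ generates $L(\tau)$. If $s_0>-1$, then $\calJ=L(\tau)$. If $s_0=-1$, the eigenvalues of $z$ on $\calJ/L(\tau)$ exceed its eigenvalue on $V_\tau$ by at least $2ib$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $V_\nu$ be an irreducible space of holomorphic vectors. By \eqref{cayley}, evaluation at $1$ gives a non-zero $\frakl$-map $\bar V_\nu\to\sigma_v\otimes\delta^{s_0+\rho_i}$. Its image $W$ is killed by $\frakm_-$ and is stable under $K_v\cap M_i(F_v)$. Thus $\sigma_v=\calU(\frakm_+)W$, and $W$ is the lowest eigenspace of $z'$. This determines $\nu$, and by Schur's lemma also the subspace $V_\nu$. Real elements of $\fraks$ have real eigenvalues on the algebraic representation $\bar V_\nu$, while they are skew-Hermitian on the unitary representation $\sigma_v$. As $s_0$ is real, they act on $W\subset\sigma_v$ by zero. So $\frakl_1$ kills $\sigma_v$, and $Z_j$ acts on $\bar V_\nu$ by $s_0+\rho_i$ for $j\le ib$.

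(2) Let $\nu$ have lowest weight $\tau^--j\gamma_1$. The largest eigenvalue of $z'$ on $V_\nu$ occurs on $\bar V_\nu$. Since $\gamma_1(z')=0$, it equals the smallest eigenvalue of $z'$ on $\sigma_v$. By Frobenius reciprocity the multiplicity is at most $\dim\Hom_{\frakk\cap\frakl}(\bar V_\nu,W)$. This is at most one. Indeed $W$ is irreducible under $\frakl_2$ and trivial under $\frakk\cap\frakl_1$, and an irreducible finite-dimensional $\frakl_1$-module has at most one line of $\frakk\cap\frakl_1$-invariants.

If $\phi\in I_v(s,\sigma_v)$ and $Z_1\phi=l\phi$, the identity $2X=H_1-2\sqrt{-1}N_1-Z_1$ gives $(X\phi)(1)=\frac12(s+\rho_i-l)\phi(1)$. Moreover $X$ takes lowest weight vectors to lowest weight vectors, and $\phi^{(0)}(1)\neq0$. Induction on $j$ yields sections with $\phi^{(j)}(1)=\phi^{(0)}(1)$ that satisfy \eqref{lower}.

(3) Every non-zero submodule of $\calJ$ contains $V_\tau$, so $V_\tau$ generates $L(\tau)$. For the rest we use a Casimir estimate of the kind used in \cite{EHW}. Let $\nu$ be a holomorphic $K_v$-type of $\calJ/L(\tau)$. A lift to $\calJ$ can be lowered onto $V_\tau$. Hence $\nu$ occurs in $V_\tau\otimes V'$ for some irreducible $V'\subset\Sym^n(\frakp_+)$ with $n\geq1$. By \cite{Sc}, the highest weight of $V'$ is $\gamma=\sum n_j\gamma_j$, with $n_1\geq n_2\geq\dots\geq0$ and $\sum n_j=n$. By \cite{PRV}, $\tau^-+\gamma$ is a weight of $V_\nu$.

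Let $\rho_0$ be the half sum of the positive roots of $\bar c(\frakl_1)$. Let $w$ be the longest Weyl element of $\bar c(\frakl_1)$ times that of $\frakk$. Denote highest weights by $\tau^+,\nu^+$, and put
\[
\xi=w(\tau^++\rho_c-\rho_n)=\tau^-+2\rho_0-\rho_c-\rho_n.
\]
Then $\xi(Z_j)=s_0+\varrho_j-\rho_i$ for $j\le ib$, and $\xi(Z_j)\geq k-\varrho_j>s_0$ for $j>ib$. Normalize $|\gamma_j|^2=4$. Equality of the Casimir eigenvalues gives
\begin{align*}
0=|\nu^++\rho_c-\rho_n|^2-|\xi|^2&\geq|\xi+\gamma|^2-|\xi|^2\\
&=4\sum n_j(\xi(Z_j)+n_j)\geq4\sum n_j(s_0+n_j).
\end{align*}
The last step holds because the $\varrho_j-\rho_i$ $(j\le ib)$ decrease strictly and have sum zero. It is strict unless $n_1=\dots=n_{ib}$. So $s_0>-1$ is impossible, and $s_0=-1$ forces $n\geq ib$.
\end{proof}

We add two observations. First, a vector of a $(\frakg,K_v)$-module that is killed by a power of $X$ is $\frakp_-$-finite. Indeed $X$ acts locally nilpotently on the submodule it generates. So do the $K_v$-conjugates of $X$, and they span the abelian algebra $\frakp_-$.

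Second, let $\calB$ be an orthonormal basis of $\frakp_-$, scaled so that the constant function $\sum_{Y\in\calB}|Y\log\delta|^2$ equals $1$. Put $\square=-\sum_{Y\in\calB}\bar YY$. This is a multiple of the Casimir operator plus a central element of $\calU(\frakk)$. If $\Phi_s=\delta^{s-s_0}\Phi_{s_0}$ is a standard section with $\frakp_{-,v}\Phi_{s_0}=0$, then
\begin{equation}\label{box}
Y\Phi_s=(s-s_0)(Y\log\delta)\Phi_s\quad(Y\in\frakp_{-,v}),\qquad\square\Phi_s=(s_0^2-s^2)\Phi_s.
\end{equation}
The second formula holds because the Casimir eigenvalue is even and quadratic in $s$, as $H$ kills $\sigma_v$. On square-integrable automorphic forms $\square$ is symmetric, and $\langle\square f,f\rangle=\sum_Y\|Yf\|^2$.

\subsection{Proof of Proposition \ref{blocks}}
Let $\varphi\in\calN(G)$, and let $f$ be its constant term along $P_i$. The finite-dimensional space $\calU(\frakq)f$ is an algebraic representation of the complex parabolic group with Lie algebra $\frakq$. By \eqref{cayley},
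\[
f(g\exp Y)=(\exp c(Y)\cdot f)(g)
\]
for real $Y\in\frakl$ and all $g$ with $g_v\in P_i(F_v)$. The same holds for the $K$-translates of $f$. It follows that $A_i^\infty$ acts semisimply on $f$, with real exponents. It also follows that $f$ is a polynomial function on each coset of $S_i(F_\infty)$. This polynomial is invariant under a congruence subgroup, so it is constant by Borel's density theorem. By strong approximation, $f$ is left $S_i(\bbA)$-invariant.

Let $P\neq G$ be a standard parabolic subgroup, and let $i$ be maximal with $P\subset P_i$. Its unipotent radical lies in $U_iS_i$, so $\varphi_P=\varphi_{P_i}=\varphi_{Q_i}$. Hence $\varphi_P$ has no cuspidal component unless $P=Q_i$. Automorphic forms decompose as a direct sum of submodules according to cuspidal support \cite[III.2.6]{MW}. So we may assume that $\varphi$ has one cuspidal support, on $Q=Q_i$. Then $\varphi_Q\in\bigoplus I(s,\sigma)$, the sum being over data. It remains to show that the cuspidal support determines $|s|$ and $\sigma$.

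The Weyl group of the Levi subgroup $M_Q$ acts on exponents by signed permutations, so $|s|$ is determined. We claim that it preserves the class of $\sigma_v|_{M_Q(F_v)}$. This suffices, since $M_i(F_v)=S_i(F_v)M_Q(F_v)$. Permutations are represented in $S_i(F)$, which acts trivially. The first sign change is represented at $v$ by $\exp\frac\pi2\sum_{j\le b}(N_j-N_j^-)$. This element commutes with $\frakm_\pm$ and with $K_v\cap M_Q(F_v)\subset K_v\cap M_1(F_v)$. It also preserves $\fraks\cap\Lie(M_Q)_\bbC$, which kills $\sigma_v$. The claim follows. \qed

\medskip
The last paragraph also shows that, for a datum, $M(s)$ maps $I(s,\sigma)$ to $I(-s,\sigma)$.

\section{The structure of $\calE\calN(G)$}

\subsection{Eisenstein series}\label{eis}
Fix $i$, and put $P=P_i$ and $Q=Q_i$. For a standard section $\Phi_s$ of $I(s)$, let
\[
E(s,\Phi)(g)=\sum_{\gamma\in P(F)\bs G(F)}\Phi_s(\gamma g).
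\]
The inducing data lie in the discrete spectrum. By \cite{L,MW}, $E(s,\Phi)$ and $M(s)$ are meromorphic, and they are regular on the imaginary axis. Moreover $M(-s)M(s)=1$, and $M(\bar s)$ is the adjoint of $M(s)$. The series is concentrated on $Q$, and the Bruhat decomposition gives (cf.~\cite[II.1.7]{MW})
\begin{equation}\label{const}
E(s,\Phi)_Q=\sum_wM(w,s)\Phi_s.
\end{equation}
The sum is over the $2^i$ signed permutations for which $w\Lambda(s)$ is a \emph{shuffle}. By this we mean an interleaving of a first string $(A,A+\alpha,\dots)$ and a second string $(-B,-B+\alpha,\dots)$ of total length $i$. Suppose that the first $l$ entries of a shuffle $x$ at $s=t$ comprise $j_1$ from the first string and $j_2$ from the second. Then
\begin{equation}\label{sums}
\begin{split}
\Sigma_l(x)&=j_1\bigl(t-\tfrac\alpha2(i-j_1)\bigr)-j_2\bigl(t+\tfrac\alpha2(i-j_2)\bigr)\\
&=lt-\tfrac\alpha2l(i-l)-j_2(2t+\alpha j_1).
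\end{split}
\end{equation}

The \emph{first part} of \eqref{const} is the sum over the shuffles that begin with the first string. For $i=1$ it is $\Phi_s$. For $i\geq2$ it comes from $G'$, as follows. Let $\Omega$ be the set of $g$ such that, for each $v\in\bfa$, $g_v$ lies in the centralizer of $G'$ in $M_1(F_v)$ times $K_v$. Then $G(\bbA)=U_1(\bbA)G'(\bbA)\Omega$. For $g\in\Omega$, the function $h\mapsto\Phi_s(hg)$ on $G'(\bbA)$ is a section with index $i-1$ and parameter $s+\alpha/2$. Let $E'$ be its Eisenstein series. On $G'(\bbA)g$, the first part of \eqref{const} is the constant term of $E'$. If $\frakp_{-,v}$ kills $\Phi_{s_0}$, the restricted section is a combination, with entire coefficients, of standard sections that have the same property at $s_0+\alpha/2$. All our inductions on $i$ use this remark.

Let $t>0$. The exponent $\Lambda(t)$ arises only from $w=1$. The exponent $\Lambda(-t)$ arises from $M(s)=M(w_0,s)$. It arises from one further element $w_1$ exactly when $\ell=2t/\alpha\in\{1,\dots,i-1\}$. This $w_1$ puts a second string of length $\ell$ before the first string. In that case
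\[
M(s)=M'(s-t)M(w_1,s),
\]
where $M'(u)$ is the standard intertwining operator for the maximal parabolic subgroup $P_i\cap M_\ell$ of $M_\ell$. Its inducing data are discrete, so it is regular at $0$ and $M'(-u)M'(u)=1$. By definition $\iota=M'(0)$. Put $T(s)=M(s)+M(w_1,s)$, omitting the second term if $w_1$ does not exist.

\begin{lem}\label{log}
Suppose that $(s-t)^nT(s)\Phi_s$, as a family of functions on $G(\bbA)$, is regular at $t$ with value $\Psi\in I(-t)$. Then each of its terms is regular at $t$, and $\Psi$ is the image under $1+\iota$ of the value of $(s-t)^nM(s)\Phi_s$.
\end{lem}

\begin{proof}
We may assume that $w_1$ exists. Put $u=s-t$, and let $f_0(u),f_1(u)$ be the terms of $w_0,w_1$. The last coordinates of their exponents are $\Lambda(-t)_i-u$ and $\Lambda(-t)_i+u$. Let $\partial$ be the left derivative along the last coordinate of the split component of $M_Q$, minus its eigenvalue on $I(-t)$. Then $\partial(f_0+f_1)=u(f_1-f_0)$. The left side vanishes at $u=0$, so $f_1-f_0$ is regular. Finally $f_1(u)=M'(-u)f_0(u)$.
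\end{proof}

\begin{lem}\label{L2}
Let $t>0$, and let $f$ be concentrated on $Q$. If all exponents of $f$ are shuffles at $t$ that begin with $-B$, then $f$ is square-integrable.
\end{lem}

\begin{proof}
Let $x$ be an exponent with $x_{j+1}-x_j>\alpha$. We claim that exchanging $x_j$ and $x_{j+1}$ gives another exponent. Take the constant term along the parabolic subgroup obtained from $Q$ by adding the root $e_j-e_{j+1}$. Project it to the generalized eigenspace of the split component determined by $x$. All exponents have the same length, so only $x$ and its exchange can remain. Suppose that the exchange is absent. Then a translate restricts to a non-cuspidal square-integrable form on the rank one group generated by $\pm(e_j-e_{j+1})$. The residual spectrum in rank one consists of residues of Eisenstein series, so one of these has a pole at the parameter $x_{j+1}-x_j$. But they converge absolutely for parameters $>\alpha$. This proves the claim.

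Fix $l$. By repeated exchanges, which preserve $\Sigma_l(x)$, we may assume $x_{j+1}\le x_j+\alpha$ for all $j<l$. Since $A\neq-B$, we have $j_2\geq1$. If $j_1\geq1$, the entry just before the start of the first string is at most $-B+(j_2-1)\alpha$. Hence $2t=A+B\le\alpha j_2\le\alpha(i-j_1)$. In either case the first line of \eqref{sums} is negative.
\end{proof}

\begin{prop}\label{poles}
Suppose that $\frakp_{-,v}\Phi_{s_0}=0$ for one $v\in\bfa$. Let $t>0$ and $t\geq|s_0|$. If $t\neq-s_0$, then $E(s,\Phi)$ is regular at $t$. If $t=-s_0$, it has at most a simple pole, and the residue is square-integrable and killed by $\frakp_{-,v}$.
\end{prop}

\begin{proof}
We have $t+\alpha/2\geq|s_0+\alpha/2|$ and $t+\alpha/2\neq-(s_0+\alpha/2)$. By induction on $i$, the first part of \eqref{const} is regular at $t$. Write $E(s,\Phi)=\sum_{j\geq-n}E_j(s-t)^j$, and assume $n\geq1$ and $E_{-n}\neq0$. By Lemma \ref{L2}, the $E_j$ with $j<0$ are square-integrable.

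By \eqref{box}, $\square E_{-n}=(s_0^2-t^2)E_{-n}$. Positivity gives $t=|s_0|$ and $\frakp_{-,v}E_{-n}=0$. Then $\square E_{1-n}=-2tE_{-n}$. If $n\geq2$, pairing with $E_{-n}$ gives a contradiction. So $n=1$.

The residue has $K_v$-type $\tau$. Apply \eqref{cayley} to $P_1$, as in the proof of Lemma \ref{local}\,(1). It shows that $H_1+\dots+H_b$ acts by $bk$ from the left on the constant term of $E_{-1}$. So the first coordinate of every exponent is $k-\rho_1=s_0-\frac\alpha2(i-1)$. This coordinate is also $-B=-t-\frac\alpha2(i-1)$. Hence $t=-s_0$.
\end{proof}

\subsection{A Green formula}
The next lemma replaces the Maass--Selberg relations for our non-cuspidal inducing data.

\begin{lem}\label{green}
Let $\varphi$ and $f_Y$ $(Y\in\calB)$ be automorphic forms concentrated on $Q$, and let $s\in\bbR$. Assume the following.
\begin{itemize}
\item $\Sigma_l(x+x')<0$ for all $l$ and all exponents $x$ of $f_Y$ and $x'$ of $\varphi$, except possibly for the pair $(x,x')=(\Lambda(s),\Lambda(-s))$.
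\item The components $f_Y^*$ and $\varphi^*$ of the constant terms with these two exponents lie in $I(s)$ and $I(-s)$.
\item $D=\sum_Y\bar Y(f_Y\bar\varphi)$ is integrable or non-negative.
\end{itemize}
Then, for a suitable fixed normalization of measures,
\[
\int_{G(F)\bs G(\bbA)}D\,dg=\sum_{Y\in\calB}\langle f_Y^*,(Y\log\delta)\varphi^*\rangle.
\]
\end{lem}

\begin{proof}
Put $h(g)=\max_{\gamma\in G(F)}\log\delta(\gamma g)$. By reduction theory the maximum exists and $h$ is proper on $G(F)\bs G(\bbA)$. It is uniformly Lipschitz along $G(F_v)$, because the first derivatives of $\log\delta$ are bounded. Let $\chi$ be smooth and non-increasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Integration by parts gives
\begin{equation}\label{cut}
\int\chi(h/n)D\,dg=-\frac1n\int\chi'(h/n)\sum_Yf_Y\,\overline{(Yh)\varphi}\,dg.
\end{equation}
As $n\to\infty$, the left side tends to $\int D$.

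Let $\mathfrak S$ be a large Siegel set. Compute the right side on $P(F)\bs P(F)\mathfrak S$, weighting each point by the inverse of the size of its fibre over $G(F)\bs G(\bbA)$. Write $g=u\,a_y\,g_1\kappa$ with $u\in U_i(\bbA)$, $a_y\in A_i^\infty$, $\log\delta(a_y)=y$, $g_1\in M_i(\bbA)^1$ and $\kappa\in K$. On the support of the integrand, $y$ is bounded below and $y\le2n$.

By \cite[Lemma I.4.1]{MW}, an automorphic form is bounded on $\mathfrak S$ by the sum of the monomials given by its cuspidal exponents. Each monomial carries the power of the logarithm that occurs with it in the constant term, and decays rapidly along the roots of $M_Q$. Apply this to $|f_Y\varphi|$ times the Haar density. The non-exceptional pairs give an integrable bound, which contributes $O(1/n)$ to \eqref{cut}. For the exceptional pair there is no logarithm, and $\Sigma_l(x+x')=-\alpha l(i-l)$. Its bound is therefore independent of $y$ and integrable in $g_1$.

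Now fix $g_1$ and let $y\to\infty$. By reduction theory the weight is eventually $1$, and $h=\log\delta$ near $g$. Each form differs from its constant term along $P$ by a rapidly decreasing function \cite[I.2.10]{MW}. Only the exceptional pair has $\Sigma_i(x+x')=0$. Hence $e^{-2\rho_iy}f_Y\bar\varphi$ tends to $(f_Y^*\overline{\varphi^*})(g_1\kappa)$. Substitute $y=ny'$ and use $\int\chi'=-1$. Dominated convergence gives the formula.
\end{proof}

If $f_Y=Yf$, then $D=\sum_YYf\cdot\overline{Y\varphi}-\square f\cdot\bar\varphi$.

\subsection{Proof of Theorem \ref{low}}
Throughout, $\Phi_s$ is a standard section of $I(s,\sigma)$ of type $\tau$, and $\varphi$ is a holomorphic form in $\calN^-(i,\sigma,t)$. For a shuffle $x$ at $t$, \eqref{sums} gives
\[
\Sigma_l(x+\Lambda(-t))=-\alpha l(i-l)-j_2(2t+\alpha j_1).
\]
This is negative unless $l=i$ and $x=\Lambda(t)$. So the first hypothesis of Lemma \ref{green} holds for $f_Y=Yf$, if $f$ is any Laurent coefficient of $E(s,\Phi)$ at $t$.

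\begin{proof}[Proof of (1)]
By Lemma \ref{local}\,(3), $\calN(i,\sigma,0)$ is a multiple of $L(\tau)$. So it suffices to find its holomorphic vectors. The form $E(0,\Phi)$ is holomorphic, so its only exponent is $\Lambda(0)$. This exponent arises only from $1$ and $w_0$. Hence $E(0,\Phi)_Q=\Phi_0+M(0)\Phi_0$, and every holomorphic vector fixed by $M(0)$ is a constant term.

Conversely, let $f$ be the derivative of $E(s,\Phi)$ at $0$. Then $\square f=0$ by \eqref{box}. The component of $f_Q$ with exponent $\Lambda(0)$ is $(\log\delta)(\Phi_0-M(0)\Phi_0)$ plus a holomorphic vector. Lemma \ref{green} gives $\langle\Phi_0-M(0)\Phi_0,\varphi_Q\rangle=0$ for all $\Phi$. Since $M(0)$ is Hermitian, it fixes $\varphi_Q$.
\end{proof}

\begin{proof}[Proof of (2)]
The forms in $\calN^-(i,\sigma,t)$ are square-integrable. So this module is semisimple, and by Lemma \ref{local} it is a multiple of $L(\tau)$. Let $E_{-1}$ and $E_0$ be the Laurent coefficients of $E(s,\Phi)$ at $t$. By Proposition \ref{poles}, $E_{-1}$ is holomorphic of weight $\tau$. The weight determines the parameter, so $E_{-1}\in\calN^-(i,\sigma,t)$.

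Take $f=E_0$. Then $\square f=-2tE_{-1}$ and $f_Y^*=2t(Y\log\delta)\Phi_t$. Lemma \ref{green} gives
\begin{equation}\label{inner}
\langle\Res_{s=t}E(s,\Phi),\varphi\rangle=\langle\Phi_t,\varphi_Q\rangle.
\end{equation}
Thus a form $\varphi$ orthogonal to all residues is zero. At a fixed level all the spaces involved are finite-dimensional, so every $\varphi$ is a residue.

The constant term of $E_{-1}$ is $\Res_{s=t}T(s)\Phi_s$. By Lemma \ref{log}, $M_\tau(s)$ has at most a simple pole, and these constant terms fill $(1+\iota)J\otimes V_\tau$. In particular $E_{-1}=0$ whenever $\Res M(s)\Phi_s=0$. By \eqref{inner}, $(1+\iota)J$ is then orthogonal to the kernel of the Hermitian operator $\Res M_\tau(s)$. So it lies in the image $J$, and $J$ is stable under $\iota$.
\end{proof}

\subsection{Proof of Theorem \ref{high}}
Let $\Phi_s$ be a standard section of type $\tau$. By Proposition \ref{poles}, $E=E(t,\Phi)$ is defined, and $\square E=0$. If $E$ is holomorphic, then $E_Q=\Phi_t$, because the weight determines the parameter.

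By Lemma \ref{local}\,(3), projecting the constant term to $I(t,\sigma)$ gives a map
\begin{equation}\label{proj}
\calN(i,\sigma,t)\longrightarrow I_\fini(t,\sigma)\otimes L(\tau)
\end{equation}
with kernel $\calN^-(i,\sigma,t)$. If all $E$ are nearly holomorphic, this map is onto. If they are all holomorphic, the submodule they generate splits it.

\begin{proof}[Proof of (1)]
Suppose $F\neq\bbQ$, and let $Y\in\frakp_{-,v}$. By \eqref{box},
\[
YE(s,\Phi)=(s-t)E(s,(Y\log\delta)\Phi).
\]
At $s=t$, the section on the right is killed by $\frakp_{-,v'}$ for $v'\neq v$. Its Eisenstein series is regular at $t$ by Proposition \ref{poles}. Hence $YE=0$.

Suppose $F=\bbQ$. We treat all $t\geq1$, by induction on $i$. We may take $\Phi=\Phi_\fini\otimes\phi^{(0)}$. Since $t+\alpha/2>1$, the first part of $E_Q$ is $\Phi_t$. Hence $\psi=XE$ is square-integrable by Lemma \ref{L2}.

The projection of $-\bar XX\phi_s^{(1)}$ to the $K_\infty$-type of $\phi^{(1)}$ is a multiple $p(s)\phi_s^{(1)}$. Pair it with $\phi^{(1)}_{-\bar s}$ and use \eqref{lower}. This gives
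\[
p(s)=C\bigl((t-2)^2-s^2\bigr),\qquad C>0.
\]
So the same projection of $-\bar XX\psi$ is $p(t)\psi$, and
\begin{equation}\label{norm}
\|X\psi\|^2=4C(1-t)\|\psi\|^2.
\end{equation}
Thus $X^2E=0$, and $E$ is nearly holomorphic. Its constant term has the form $\Phi_t+\Psi\otimes\phi^{(0)}_{-t}$. If $t>1$, then $\psi=0$ by \eqref{norm}. As $X\phi^{(0)}_{-t}\neq0$, we get $\Psi=0$, and $E$ is holomorphic.
\end{proof}

\begin{proof}[Proof of (2)]
We have just seen that \eqref{proj} is onto. By Lemma \ref{log}, $M_\tau(s)$ is regular at $1$ and $\Psi=T\Phi_\fini$. Put $\phi=\phi^{(0)}_{-1}$. By \eqref{lower}, $X\phi\neq0$ and $X^2\phi=0$. So $(i,\sigma,-1)$ is a datum. Let $\tau'$ be its weight. Some element of $\calU(\frakp_-)\frakp_-$ takes $\phi$ to a non-zero holomorphic vector. Applying it to $E$ shows that $T\Phi_\fini\in J^+$. It also shows that the module generated by $E$ contains $T\Phi_\fini\otimes L(\tau')$.

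The eigenvalue of $z=Z+z'$ on $\tau$ exceeds that on $\tau'$ by $2ib$. By Lemma \ref{local}\,(3), $Y\phi\in L(\tau')$ for $Y\in\calB$. Given $\Theta\in J^+$, let $f_Y\in\calN^-(i,\sigma,1)$ have the constant term $\Theta\otimes Y\phi$. Then $\sum\bar Yf_Y=0$, because $\square\phi=0$. If $T\Phi_\fini=0$, then $E$ is holomorphic. Lemma \ref{green} with $\varphi=E$ then gives $\langle\Theta\otimes\phi,\Phi_1\rangle=0$. So $\ker T$ is orthogonal to $J^+$. Counting dimensions at each level shows that $T$ maps onto $J^+$. Consequently the forms $E$ generate $\calN(i,\sigma,1)$.

Suppose that a holomorphic form $\varphi$ of type $\tau$ maps to $\Phi_1$ under \eqref{proj}. Then $E-\varphi$ is square-integrable and killed by $\square$, so it is holomorphic. Therefore
\begin{equation}\label{lift}
\text{$\Phi_1$ has a holomorphic lift only if $E$ is holomorphic, that is, $T\Phi_\fini=0$.}
\end{equation}
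A splitting would thus force $T=0$, and so $J^+=0$.
\end{proof}

\begin{proof}[Proof of (3)]
By Lemma \ref{local}\,(3), the nearly holomorphic parts of $I(\pm\frac12,\sigma)$ are semisimple under $\frakg$ and have no common constituent. So we must decide when $\Phi_t$ is the constant term of a holomorphic form $\varphi$ concentrated on $Q$. By Lemma \ref{log}, the condition defining $R$ says that $T(s)\Phi_s$ vanishes at $t$. Equivalently, $\Lambda(-t)$ is not an exponent of $E$.

Suppose that $\varphi$ exists. If $i\geq2$, the restrictions of $\varphi_{P_1}$ to the cosets $G'(\bbA)g$, $g\in\Omega$, are holomorphic lifts of the restrictions of $\Phi_t$. Their parameter is $t+\alpha/2\geq1$. By (1) and \eqref{lift}, the series $E'$ are holomorphic there. So for every $i$, the first part of $E_Q$ is $\Phi_t$. By Lemma \ref{L2}, $E-\varphi$ is square-integrable. It is killed by $\square$, hence holomorphic. So $E$ is holomorphic, and $\Lambda(-t)$ is not an exponent.

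Conversely, suppose that $\Lambda(-t)$ is not an exponent of $E$. We show that
\begin{equation}\label{neg}
\Sigma_l(x+x')<0\quad\text{for all $l$ and all exponents $x$ of $YE$ and $x'$ of $E$.}
\end{equation}
Lemma \ref{green} then gives $\sum_Y\|YE\|^2=0$, and we can take $\varphi=E$.

The shuffle $x$ differs from $\Lambda(\pm t)$, so both of its strings are non-empty. By \eqref{sums},
\[
\Sigma_l(x+x')\le\Sigma_l(x+\Lambda(\tfrac12))=l\bigl(1-\alpha(i-l)\bigr)-j_2(1+\alpha j_1).
\]
For $l=i$ the right side is $j_1(1-\alpha j_2)$. So it is negative for all $l$, unless $\alpha=1$ and the second string has length one. In that case $x$ begins with $A$, since $x\neq\Lambda(-t)$, and $\Sigma_i(x)=-i/2$. The series $E'$ have parameter $1$, so they are nearly holomorphic by (2). Hence the first part of $E_Q$ has at most one exponent besides $\Lambda(t)$, and its sum is $A-(i-1)=2-3i/2$. This forces $i=2$ and $x=(0,-1)$.

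It remains to exclude this exponent for $G=\Sp_{2m}$ and $i=2$. Its component in $E_Q$ is $\Xi=M(\varepsilon,t)\Phi_t$, where $\varepsilon$ changes the second sign. The operator $M(w_1,s)$ is $M(\varepsilon,s)$ followed by the intertwining operator of $S_2=\SL_2$. The latter has a simple pole at $s=t$. Its residue is a non-zero multiple of the average over $K\cap S_2(\bbA)$. By Lemma \ref{log}, $M(w_1,s)\Phi_s$ is regular, so this average kills $\Xi$. Since $\Phi_t$ is left $S_2(\bbA)$-invariant, we obtain
\[
\int_K\langle\Xi^\kappa,\Phi_t^\kappa\rangle\,d\kappa=0.
\]
Here the superscript denotes restriction to $G'(\bbA)\kappa$. The corresponding series $E'$ has the constant term $\Phi_t^\kappa+\Xi^\kappa$, and $\delta^2\Xi^\kappa$ is holomorphic. Lemma \ref{green} for $G'$, with $f=\varphi=E'$, gives
\[
\sum_Y\|YE'\|^2=-2\langle\Xi^\kappa,\Phi_t^\kappa\rangle.
\]
So every $E'$ is holomorphic, and $\Xi=0$. This proves \eqref{neg}.
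\end{proof}

\subsection{Proof of Corollary \ref{span}}
The center acts semisimply on cusp forms, and by a character on each $I(s,\sigma)$. So the first assertion follows from Proposition \ref{blocks}. The proofs above show that each $\calN(i,\sigma,t)$ is generated under $\calU(\frakg)$ by values and simple residues of series $E(s,\Phi)$ at $t$. A residue is the value of the series attached to $(s-t)\Phi_s$. Applying an element of $\calU(\frakg)$ replaces an entire section by another one and preserves regularity at $t$. \qed

\subsection{The case $G=\Sp_{2n}$}\label{symp}
By \cite[Theorem 1.1]{H2}, the data are as follows. Fix a weight $\lambda$ of $\Sp_{2(n-i)}$ and an integer $k$ with $k\le\lambda_{n-i,v}$ for all $v\in\bfa$; there is no condition if $i=n$. Put $s_0=k-n+(i-1)/2$. Then $\sigma=\bigoplus(\mu\circ\det)\boxtimes\pi$. Here $\mu$ runs over the Hecke characters with $\mu_v=\mathrm{sgn}^k$ at all real places. The representation $\pi$ runs, with multiplicity, over the cuspidal representations of $\Sp_{2(n-i)}(\bbA)$ with $\pi_\infty=L(\lambda)$. The operator $M(s)$ takes $(\mu,\pi)$ to $(\mu^{-1},\pi)$.

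\begin{cor}
The pair $(\mu,\pi)$ contributes to $\calE\calN(G)$ as follows.
\begin{enumerate}
\item Let $\mu^2\neq\mathbf 1$. The contribution is zero if $s_0<0$. It is the direct summand $I_\fini(s_0,\mu\boxtimes\pi)\otimes L(\tau)$ if $s_0\geq0$, counted once for $\{\mu,\mu^{-1}\}$ if $s_0=0$.
\item Let $\mu^2=\mathbf 1$ and $s_0\le0$. If $s_0<0$ and $M_\tau(s)$ is regular at $-s_0$ on $I_\fini(s,\mu\boxtimes\pi)$, the contribution is zero. Otherwise it is
\[
\bigoplus_{\prod_v\epsilon_v=\epsilon}\ \bigotimes_{v<\infty}J_v^{\epsilon_v}\otimes L(\tau).
\]
Here $J_v$ is the image of the leading coefficient at $-s_0$ of the local intertwining operator. We write $\iota$, or $M_\tau(0)$ if $s_0=0$, as $\epsilon\bigotimes_v\iota_v$, with local involutions that fix almost all spherical vectors. The $J_v^\pm$ are their eigenspaces, and $\epsilon_v=+$ for almost all $v$. If $k\le n-i$, then $\iota=0$ and the finite part is just $\bigotimes_vJ_v$.
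\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $t>0$, and suppose that a non-zero square-integrable form has the cuspidal support of $I(t,\mu\boxtimes\pi)$. Its Satake parameters and those of $\pi$ are stable under complex conjugation, by unitarity. So is the remaining multiset $\{(\mu_v(\varpi_v)q_v^{-j})^{\pm1}\}_{A\le j\le B}$. Its element of largest absolute value is unique, hence real. So $\mu_v^2=\mathbf 1$ for almost all $v$, a contradiction.

Thus $J^+$ and $T$ vanish on this part. For $F=\bbQ$ and $t=\frac12$, the series $E'$ are therefore holomorphic. By Lemma \ref{L2} each $YE$ is square-integrable, hence zero. For $s_0=0$, the fixed space of $M_\tau(0)$ is the graph of an isomorphism between the parts of $\mu$ and $\mu^{-1}$.

(2) Both operators preserve the part of $(\mu,\pi)$ and factor over the places. A non-zero residue of $M_\tau(s)$ is its leading coefficient, so its image is $\bigotimes J_v$. This image is stable under $\iota$, so each $J_v$ is stable under $\iota_v$. Now apply Theorem \ref{low}.
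\end{proof}

For $n=k=1$, the non-zero summands in (2) are the representations $R(V)$ of \cite{H1} attached to totally positive binary quadratic spaces; see \cite[\S3.5]{H1}.

\appendix
\section{The space of Eisenstein series}

We prove Theorem \ref{counter}. Let $(M,\pi)$ be a cuspidal datum. The space $\calE_0(M,\pi)$ of \cite[Appendix A]{H1} is defined by sequences of generic parameters $\lambda_j\to0$ and vectors $f_j$ in the representation induced from $\pi\otimes\lambda_j$. One requires that $M(w,\pi\otimes\lambda_j)f_j$ converge to some $f_w$ \emph{for every} Weyl element $w$. The limits of the corresponding Eisenstein series span $\calE_0(M,\pi)$. Conjecture A.2\,(1) asserts that this space contains all nearly holomorphic forms with cuspidal support $(M,\pi)$.

Let $G=\Sp_{14}$ over $\bbQ$, and let $M$ be the diagonal torus. Let $f^0_\lambda$ be the normalized vector of level one and $K_\infty$-type $\det^4$ in the principal series with parameter $\lambda\in\bbC^7$. The theta series of the lattice $E_8$ in degree $7$ has weight $4$. Its Borel constant term is $f_\Lambda^0$, where
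\[
\Lambda=(-3,-2,-1,0,1,2,3).
\]
Suppose that its component with cuspidal support $(M,\Lambda)$ lies in $\calE_0(M,\Lambda)$. Project to level one and type $\det^4$. A limit as above has the constant term $\sum_wf_w$. So for one such limit, $f_w\neq0$ for some $w$ that fixes $\Lambda$. Write $M(w,\lambda)f^0_\lambda=c(w,\lambda)f^0_{w\lambda}$. By the cocycle relation, there is then a sequence of generic $\lambda\to\Lambda$ along which all $c(w,\lambda)$ are bounded.

Let $\xi$ be the completed Riemann zeta function. The rank one factors of $c(w,\lambda)$, for short and for long roots, are
\[
\frac{\xi(x)}{\xi(x+1)}\qquad\text{and}\qquad\frac{\xi(x)}{\xi(x+1)}\cdot\frac{(x-1)(x-3)}{(x+1)(x+3)}.
\]
The function $x(x-1)\xi(x)$ is entire and has no real zero. So near the real axis these factors equal $(x+1)/(x-1)$ and $(x-3)/(x+3)$, up to holomorphic units. Hence, near $\Lambda$,
\[
|c(w,\lambda)|\asymp\Bigl|\frac{C(w\lambda)}{C(\lambda)}\Bigr|,\qquad C(y)=\prod_{j<l}(y_j-y_l-1)(y_j+y_l-1)\prod_j(y_j+3).
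\]

Write $\lambda=(-b_3,-b_2,-b_1,r,a_1,a_2,a_3)$, with $a_j=j+p_j$ and $b_j=j+q_j$. All of $p_j,q_j,r$ tend to $0$. Put
\[
u_1=p_1+r,\qquad u_2=p_2-q_1,\qquad u=p_3-q_2.
\]
Then $|C(\lambda)|\asymp|u_1u_2uq_3|\neq0$. For six signed permutations we list the factors of $C(w\lambda)$ that tend to zero.
\[
\begin{array}{c|l|l}
&w\lambda&\text{vanishing factors}\\\hline
1&(-b_3,-a_3,-b_2,-a_2,-b_1,-a_1,r)&p_3q_3\\
2&(-b_1,r,a_1,a_2,b_2,a_3,b_3)&u_1u_2(q_2-q_1)\\
3&(r,a_1,b_1,a_2,b_2,a_3,b_3)&u_1(q_1+r)\\
4&(-b_3,-b_2,-a_2,-b_1,-a_1,r,a_3)&uq_3(p_3-p_2)\\
5&(-r,a_1,b_1,a_2,b_2,a_3,b_3)&(p_1-r)(q_1-r)\\
6&(-a_1,-r,b_1,a_2,b_2,a_3,b_3)&(q_1-r)(p_2-p_1)(q_2-p_1)
\end{array}
\]
Each entry of the last column must be $O(u_1u_2uq_3)$. We use the rows in turn.
\begin{itemize}
\item Row 1 gives $p_3=o(u)$, so $q_2\sim-u$.
\item Row 2 gives $q_2-q_1=o(u)$, so $q_1\sim-u$.
\item Row 3 gives $q_1+r=o(u)$, so $r\sim u$.
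\item Row 4 gives $u_2+q_1-p_3=o(u_2)$, so $u_2\sim u$ and $p_2=o(u)$.
\item Row 5 gives $u_1-2r=o(u_1)$, so $u_1\sim2u$ and $p_1\sim u$.
\end{itemize}
The entry in row 6 is now $\sim-4u^3$, whereas $u_1u_2uq_3=o(u^3)$. This contradiction proves Theorem \ref{counter}. \qed

\end{document}
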